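\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\pnorm}[2]{\|#1\|_{#2}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\real}{Re}

\begin{document}
\title[The $p$-Bures--Wasserstein distance via the maximum principle]
{The $p$-Bures--Wasserstein distance via the maximum principle\\[0.5ex]
{\normalfont (with a short proof of the Lin--van den Driessche conjecture)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sra, and independently Vuong and Osaka, recently showed that
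\(D_p(A,B)=(\trace A^p+\trace B^p-2\pnorm{A^{1/2}B^{1/2}}{p}^p)^{1/2}\) is a
metric on positive semidefinite matrices for \(1\le p\le2\), and settled a
stronger conjecture of Lin and van den Driessche about \(3\times3\) block
matrices.  We give a simpler, self-contained proof of both results.  It applies
the maximum principle once, to an explicit scalar exponential sum.  The only
other tools are the singular value decomposition and the Cauchy--Schwarz
inequality.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, \(1\le p\le2\), the Schatten norm is
\(\pnorm{T}{p}=(\trace|T|^p)^{1/p}\), and \(\pp_n\) is the set of positive
semidefinite complex matrices of order \(n\).  The \emph{affinity} and the
\emph{\(p\)-Bures--Wasserstein distance} of \(A,B\in\pp_n\) are
\begin{align}
  \Phi_p(A,B)&:=\pnorm{A^{1/2}B^{1/2}}{p}^p
  =\trace\bigl(A^{1/2}BA^{1/2}\bigr)^{p/2},\label{eq:affinity}\\
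  D_p(A,B)&:=\bigl(\trace A^p+\trace B^p-2\Phi_p(A,B)\bigr)^{1/2}.
  \label{eq:distance}
\end{align}
The family joins the Bures--Wasserstein metric \(D_1\)
\citep{bhatia2019bures} to the Hilbert--Schmidt metric \(D_2\).  Whether its
intermediate members are metrics was a question of
\citet[Problem~2]{komalovics2024}, answered independently by
\citet[Theorem~1.1]{sra2026} and \citet[Theorem~1.3]{vuong2026}.  The purpose
of this note is to give a simpler proof of their answer.

\begin{theorem}[Metric property]\label{thm:main}
For \(1\le p\le2\), the function \(D_p\) is a metric on \(\pp_n\).
\end{theorem}

All the work lies in one estimate.  It compares the border of a positive block
matrix with the remaining blocks.

\begin{theorem}[Border inequality]\label{thm:border}
Let \(1\le p\le2\), and let \(\mathbf H=[H_{ij}]_{i,j=0}^m\succeq0\) have square
diagonal blocks of any sizes.  Then
\begin{equation}\label{eq:border}
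  2\sum_{j=1}^m\pnorm{H_{j0}}{p}^p
  \ \le\
  \pnorm{H_{00}}{p}^p+\sum_{i,j=1}^m\pnorm{H_{ij}}{p}^p .
\end{equation}
\end{theorem}

\medskip\noindent\emph{\textbf{LvD conjecture.}}
The case \(m=2\) also gives, in a few lines, the statement conjectured by
\citet[Conjecture~5.1]{lin2014} and proved in the same two papers.

\begin{theorem}[LvD conjecture]\label{thm:lvd}
Let \(1\le p\le2\), and let \(\mathbf H=[H_{ij}]_{i,j=0}^2\succeq0\) have square
diagonal blocks of any sizes.  Then the \(3\times3\) matrix
\(\bigl[\pnorm{H_{ij}}{p}^p\bigr]_{i,j=0}^2\) is positive semidefinite.
\end{theorem}

The case \(p=2\) goes back to \citet{marcus1971}.  The case \(p=1\) is due to
\citet{drury2014}, and \citet{li2015} reproved it by polar decomposition.

Both earlier proofs for the full range pass through a convexity property of
Schatten norms.  \citet{sra2026} obtains it as a partition inequality, by
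interpolating between \(\ell_q\) sums of Schatten classes.  He then maximizes a
sum of affinities over a sphere, shows that the maximizer is invertible, applies
the partition inequality to its Lagrange equation, and passes through an angular
metric.  \citet{vuong2026} start from the convexity theorem of
\citet{carlen2008}, which they derive from the operator convexity of \(x^s\) for
\(1\le s\le2\), the operator Jensen inequality and a variational formula.  They
apply it twice and combine the result with H\"older's inequality and a
regularization.

The proof below does without this intermediate theorem.  We write down one
scalar function \(f\) on a strip.  Positivity of \(\mathbf H\) bounds \(f\) from
below at one point, and the trace-norm and Hilbert--Schmidt estimates
\eqref{eq:duality} bound it from above on the two edges.  There is no operator
convexity, interpolation space, extremal problem or differentiation, and
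singular matrices need no approximation.

What is new here is the proof.  Up to scaling and a Gram factorization,
\eqref{eq:border} is the one-versus-many inequality of
\citet[Proposition~2.3]{vuong2026} and the multipoint support inequality of
\citet[Proposition~C.3]{sra2026}.  Both papers use a version of the matrix
\(S\) in \eqref{eq:S}.  The idea of interpolating products of powers of \(S\)
and of its summands comes from Sra's proof of the partition inequality, and
\eqref{eq:telescope} is a two-sided form of his coisometry identity.  Raising
singular values to complex powers is the classical device of Thorin
\citep[see][Section~1.1]{bergh1976}; \citet{sutter2017} use complex powers in a
related way for multivariate trace inequalities.  The sign argument in
Section~\ref{sec:lvd} is that of Vuong and Osaka.

\subsection{Notation and elementary facts}\label{sec:notation}

For \(S\succeq0\) and \(z\in\mathbb C\), the power \(S^z\) is formed on the range
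of \(S\) and is zero on its kernel.  Thus \(S^zS^w=S^{z+w}\), and \(S^0\) is the
orthogonal projection onto the range.  For a rectangular matrix with singular
value decomposition \(T=\sum_ks_ku_kv_k^*\), where all \(s_k>0\), put
\[
  T\pw{z}:=\sum_ks_k^{\,pz}\,u_kv_k^* .
\]
Equivalently, \(T\pw z=U|T|^{pz}\), where \(T=U|T|\) is the polar decomposition.
Directly from the definition,
\begin{equation}\label{eq:rules}
  T\pw{1/p}=T,\qquad
  \bigl(T\pw z\bigr)^*=(T^*)\pw{\bar z},\qquad
  (T^*)\pw w\,T\pw z=|T|^{p(w+z)} .
\end{equation}
The nonzero singular values of \(T\pw z\) are \(s_k^{\,p\real z}\), so for real
\(y\),
\begin{equation}\label{eq:norms}
  \pnorm{T\pw{iy}}{\infty}\le1,\qquad
  \pnorm{T\pw{1/2+iy}}{2}^2=\pnorm{T\pw{1+iy}}{1}=\pnorm{T}{p}^p .
\end{equation}
The singular value decomposition of \(X\) and the Cauchy--Schwarz inequality
give, respectively,
\begin{equation}\label{eq:duality}
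  |\trace XY|\le\pnorm X1\pnorm Y\infty,
  \qquad
  \Bigl|\sum_k\trace X_kY_k\Bigr|^2
  \le\sum_k\pnorm{X_k}{2}^2\,\sum_k\pnorm{Y_k}{2}^2 .
\end{equation}
Finally, we use the \emph{maximum principle for a strip}
\citep[Theorem~12.8]{rudin1987}: if \(f\) is bounded and continuous on
\(0\le\real z\le\frac12\), and holomorphic inside, then \(|f|\) is at most its
supremum over the two boundary lines.

\section{The border inequality}\label{sec:border}

We test \(\mathbf H\) against a block column that pairs each border block with
its Schatten dual, and we continue the other terms analytically.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:border}}]
Let \(J:=\{(0,0)\}\cup\{1,\dots,m\}^2\), and put
\begin{equation}\label{eq:S}
  S:=\sum_{j=1}^m|H_{j0}|^p,\qquad
  \sigma:=\trace S,\qquad
  M:=\sum_{(i,j)\in J}\pnorm{H_{ij}}{p}^p .
\end{equation}
We must show that \(2\sigma\le M\).  Define
\[
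  G_{00}(z):=S^z,\qquad
  G_{ij}(z):=H_{i0}\pw z\,S^{-z}\,H_{0j}\pw z\quad(1\le i,j\le m),
\]
and
\[
  f(z):=\sum_{(i,j)\in J}\trace\bigl[H_{ji}\pw{1-z}\,G_{ij}(z)\bigr].
\]
This is a finite linear combination of exponentials \(e^{\lambda z}\) with real
\(\lambda\).  Hence \(f\) is entire and bounded on the strip
\(0\le\real z\le\frac12\).

\smallskip
\emph{\textbf{(i) The point \(\theta:=1-1/p\in[0,\frac12]\).}}
Let \(W\) be the block column with entries
\[
  W_0:=-S^{\theta/2},\qquad
  W_i:=H_{i0}\pw\theta S^{-\theta/2}\quad(1\le i\le m).
\]
Then \(W_iW_j^*=G_{ij}(\theta)\) for \((i,j)\in J\).  For \(i\ge1\) we have
\(\ker S\subseteq\ker H_{i0}\), so \(W_iW_0^*=-H_{i0}\pw\theta\).  As
\(1/p+\theta=1\), the rules \eqref{eq:rules} give
\(\trace(H_{0i}W_iW_0^*)=-\trace|H_{i0}|^p\).  The term
\(\trace(H_{i0}W_0W_i^*)\) is the complex conjugate of this real number.  Since
\(H_{ji}\pw{1-\theta}=H_{ji}\), we obtain
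\[
  0\le\trace W^*\mathbf HW
  =\sum_{i,j=0}^m\trace\bigl(H_{ji}W_iW_j^*\bigr)
  =f(\theta)-2\sigma .
\]

\emph{\textbf{(ii) The line \(\real z=0\).}}
Here every \(G_{ij}(z)\) is a product of contractions.  By \eqref{eq:duality}
and \eqref{eq:norms},
\[
  |f(z)|\le\sum_{(i,j)\in J}\pnorm{H_{ji}\pw{1-z}}{1}=M .
\]

\emph{\textbf{(iii) The line \(\real z=\frac12\).}}
Here \(z+\bar z=1\), so \eqref{eq:rules} shows that
\(\sum_{i\ge1}H_{0i}\pw{\bar z}H_{i0}\pw z
=\sum_{j\ge1}H_{0j}\pw zH_{j0}\pw{\bar z}=S\).  Therefore
\begin{equation}\label{eq:telescope}
  \sum_{i,j=1}^m\pnorm{G_{ij}(z)}{2}^2
  =\sum_{i,j=1}^m\trace\bigl[S^{-\bar z}H_{0i}\pw{\bar z}H_{i0}\pw z\,
     S^{-z}H_{0j}\pw zH_{j0}\pw{\bar z}\bigr]
  =\trace\bigl[S^{-\bar z}S\,S^{-z}S\bigr]=\sigma .
\end{equation}
Also \(\pnorm{G_{00}(z)}{2}^2=\sigma\), and
\(\sum_{(i,j)\in J}\pnorm{H_{ji}\pw{1-z}}{2}^2=M\) by \eqref{eq:norms}.
Cauchy--Schwarz gives \(|f(z)|\le\sqrt{2\sigma M}\).

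\smallskip
By the maximum principle,
\[
  2\sigma\le f(\theta)\le\max\bigl\{M,\sqrt{2\sigma M}\bigr\}.
\]
Whichever term attains the maximum, it follows that \(2\sigma\le M\).
\end{proof}

\begin{rmk}[The range of \(p\)]
The hypothesis \(1\le p\le2\) serves only to place \(\theta\) in the strip.  At
\(p=1\), steps (i) and (ii) suffice, and they amount to a polar decomposition
argument like that of \citet{li2015}.  At \(p=2\), steps (i) and (iii) suffice.
\end{rmk}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}
\label{sec:main}

For a weighted Gram matrix, the border inequality becomes an inequality between
squared distances.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
For the moment, let \(D_p^2\) denote the expression under the root in
\eqref{eq:distance}.  It is symmetric because \(\pnorm{T^*}{p}=\pnorm Tp\), and
it vanishes on the diagonal because \(\Phi_p(A,A)=\trace A^p\).

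Let \(A_0,\dots,A_m\in\pp_n\), let \(w_1,\dots,w_m\ge0\) sum to one, and set
\(w_0:=1\).  The blocks \(H_{ij}:=(w_iw_j)^{1/p}A_i^{1/2}A_j^{1/2}\) form a
positive semidefinite matrix, with
\(\pnorm{H_{ij}}{p}^p=w_iw_j\Phi_p(A_i,A_j)\).  So \eqref{eq:border} reads
\[
  \trace A_0^p-2\sum_{j=1}^mw_j\Phi_p(A_0,A_j)
  \ \ge\ -\sum_{i,j=1}^mw_iw_j\Phi_p(A_i,A_j).
\]
Adding \(\sum_{j=1}^mw_j\trace A_j^p\) to both sides gives
\begin{equation}\label{eq:variance}
  \sum_{j=1}^mw_jD_p(A_0,A_j)^2
  \ \ge\ \sum_{1\le i<j\le m}w_iw_jD_p(A_i,A_j)^2 .
\end{equation}
The case \(m=1\) shows that \(D_p^2\ge0\), so \(D_p\) is well defined.  The case
\(m=2\), with \((A_0,A_1,A_2)=(B,A,C)\) and \((w_1,w_2)=(s,1-s)\), gives
\[
  D_p(A,C)^2\le\frac{D_p(A,B)^2}{1-s}+\frac{D_p(B,C)^2}{s},
  \qquad 0<s<1 .
\]
The infimum of the right side over \(s\) is \((D_p(A,B)+D_p(B,C))^2\).  This
proves the triangle inequality.

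Finally, suppose that \(D_p(A,B)=0\).  By the triangle inequality,
\(D_p(A,C)=D_p(B,C)\) for every \(C\in\pp_n\).  Taking \(C=0\) gives
\(\trace A^p=\trace B^p\), and hence \(\Phi_p(C,A)=\Phi_p(C,B)\) for every
\(C\).  For \(C=xx^*\), with \(x\) a unit vector, this says that
\((x^*Ax)^{p/2}=(x^*Bx)^{p/2}\).  Thus \(A=B\).
\end{proof}

Along the way we have recovered, in \eqref{eq:variance}, the variance inequality
for barycenters of \citet[Theorem~C.4]{sra2026}.

\section{The LvD conjecture}\label{sec:lvd}

Among three real numbers, two are nonnegative or two are nonpositive.  For this
reason the border inequality controls the whole quadratic form.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lvd}}]
The matrix \(K:=[\pnorm{H_{ij}}{p}^p]\) is real and symmetric, so it is enough
to show that \(c^{\mathsf T}Kc\ge0\) for real \(c=(c_0,c_1,c_2)^{\mathsf T}\).
After permuting the indices and possibly replacing \(c\) by \(-c\), we may
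assume that \(c_1,c_2\ge0\).  If \(c_0\ge0\), every term of \(c^{\mathsf T}Kc\)
is nonnegative.  If \(c_0<0\), then \(c^{\mathsf T}Kc\ge0\) is exactly
\eqref{eq:border} for the positive semidefinite block matrix
\(\bigl[\,|c_i|^{1/p}|c_j|^{1/p}H_{ij}\bigr]_{i,j=0}^2\).
\end{proof}

\begin{rmk}[Finite traces]
\citet[Theorem~1.2]{vuong2026} prove Theorem~\ref{thm:lvd} for blocks in a von
Neumann algebra with a faithful normal finite trace \(\tau\).  Our argument
covers this case with one change: as \(S^{-z}\) may be unbounded, we use
\(S_\varepsilon:=S+\varepsilon1\) in the definitions of \(G_{ij}\) and \(W\).

The families \(T\pw z=U|T|^{pz}\) satisfy \eqref{eq:rules} and \eqref{eq:norms}.
They are uniformly bounded and strongly continuous on \(0\le\real z\le1\), and
norm holomorphic for \(\real z>0\).  Since \(\tau\) is normal, \(f\) satisfies
the hypotheses of the maximum principle.  Steps (i) and (ii) go through as
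before.  In step (iii), the sum \eqref{eq:telescope} becomes
\(\tau(S^2S_\varepsilon^{-1})\le\sigma\), while
\(\pnorm{G_{00}(z)}{2}^2=\sigma+\varepsilon\tau(1)\).  Hence
\(2\sigma\le\max\{M,\sqrt{(2\sigma+\varepsilon\tau(1))M}\}\).  Letting
\(\varepsilon\downarrow0\) gives \eqref{eq:border}, and the sign argument above
applies unchanged.
\end{rmk}

\end{document}
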